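\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\amp}[1]{[\![#1]\!]}

\title{Exact second-order asymptotics\\ of blind quantum source coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compression of $n$ independent pure quantum signals by an encoder
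that does not know which signals were sent. The error is measured by the ensemble
average fidelity. Datta and Leditzky found the term of order $\sqrt n$ in the
optimal code length for an encoder that knows the signals, and gave non-matching
bounds for a blind encoder. We determine this term, with remainder $O(\log n)$,
for all sources satisfying a rigidity condition. In dimension $d$ the condition
holds for every ensemble of more than $d$ states in general position. The
coefficient is a skew-normal quantile that depends on the ensemble, and not only
on its density operator. Rigid sources are exactly those for which projection onto
a typical subspace is optimal to second order. For the basic non-rigid source, two
equiprobable non-orthogonal states, we find the exact coefficient as well.
\end{abstract}

\section{Introduction and set-up}

Let $\HH$ be a complex Hilbert space of finite dimension $d$. A \emph{source} is a
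random unit vector $\psi\in\HH$. Its density operator is
$\rho=\EE|\psi\ra\la\psi|$. Replacing $\HH$ by the support of $\rho$, we assume
that $\rho$ is invertible. In $n$ uses the source emits
$\Psi=\psi_1\otimes\dots\otimes\psi_n$, where the $\psi_j$ are independent copies
of $\psi$.

A \emph{blind code} of size $M$ consists of a quantum channel $\mathcal E$ from
$\HH^{\otimes n}$ to a space of dimension at most $M$, and a channel $\mathcal D$
in the opposite direction. The best \emph{average fidelity} and the smallest
size needed for an error level $\eps\in(0,1)$ are
\[
F_n(M)=\sup_{\mathcal E,\mathcal D}\,
\EE\la\Psi|\,\mathcal D\mathcal E(|\Psi\ra\la\Psi|)\,|\Psi\ra,
\qquad
M_n(\eps)=\min\{M:F_n(M)\ge1-\eps\}.
\]
In \emph{visible} coding the encoder is told $\Psi$, so $\mathcal E$ may be an
arbitrary map from signals to states. We write $M_n^{\mathrm{vis}}(\eps)$ for the
corresponding size.

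Logarithms are natural, and $\Phi$ and $\phi$ are the standard normal
distribution function and density. Put
\[
G=-\log\rho,\qquad S=\tr\rho G,\qquad V=\tr\rho(G-S)^2 .
\]
Schumacher's theorem \cite{Sch,JS}, with the converse results of
\cite{BFJS,Win,Hay}, states that $n^{-1}\log M_n(\eps)\to S$. The same limit holds
for visible coding. The next term was studied by Datta and Leditzky.

\begin{theorem}[\cite{DL}]\label{th:DL}
Let $V>0$ and $\eps\in(0,1)$. Then
\begin{gather*}
\log M_n^{\mathrm{vis}}(\eps)=nS+\sqrt{nV}\,\Phi^{-1}(1-\eps)+O(\log n),\\
\log M_n^{\mathrm{vis}}(\eps)\le\log M_n(\eps)
\le nS+\sqrt{nV}\,\Phi^{-1}(1-\eps/2)+O(\log n).
\end{gather*}
\end{theorem}

The two bounds for blind coding differ at order $\sqrt n$. Abdelhadi and Renes
\cite{AR} solved the analogous problem for the \emph{entanglement fidelity}, where
the coefficient is $\Phi^{-1}(\sqrt{1-\eps})$. The entanglement fidelity never
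exceeds the average fidelity. Their result therefore improves the upper bound on
$M_n(\eps)$, but gives no lower bound. To our knowledge, the coefficient for the
average fidelity, which is Schumacher's original criterion, has remained unknown.

We will see that it is not a function of $\rho$ and $\eps$. Two further
characteristics of the source enter. The first is the share of the variance $V$
that comes from the choice of the signal:
\begin{equation}\label{kappa}
\ka=\frac1V\Var\la\psi|G|\psi\ra\in[0,1].
\end{equation}
The second is the algebra
\[
\CC=\{A:\ A\psi\in\mathbb C\psi\ \text{ almost surely}\}.
\]

\begin{definition}
The source is \emph{rigid} if $A\in\CC$ implies $A^\dagger\in\CC$.
\end{definition}

Typically $\CC$ contains only scalars, and then the source is rigid. This is so
for more than $d$ signals in general position, and for every distribution with a
density on the sphere. A qubit source is rigid unless it consists of exactly two
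non-orthogonal states. These facts are checked in Section~\ref{sec:app}.

\section{Main result: the exact second-order term}

Let $\xi,\xi'$ be jointly Gaussian standard variables with correlation $\ka$, and
put
\begin{equation}\label{skew}
\Phi_\ka(x)=\PP(\xi\le x,\ \xi'\le x)
=\int_{-\infty}^x2\phi(z)\,\Phi\Big(z\sqrt{\tfrac{1-\ka}{1+\ka}}\Big)\,dz .
\end{equation}
This is a skew-normal distribution function \cite{Azz}. Its density is bounded,
continuous and positive. Note that $\Phi_1=\Phi$ and $\Phi_0=\Phi^2$.

\begin{theorem}\label{th:main}
Let the source be rigid and $V>0$. There is a constant $C$, depending only on the
source, such that for all $n\ge2$ and $M\ge1$
\begin{equation}\label{uniform}
\Big|F_n(M)-\Phi_\ka\Big(\frac{\log M-nS}{\sqrt{nV}}\Big)\Big|
\le\frac{C\log n}{\sqrt n}.
\end{equation}
Consequently, for every $\eps\in(0,1)$,
\begin{equation}\label{expansion}
\log M_n(\eps)=nS+\sqrt{nV}\,\Phi_\ka^{-1}(1-\eps)+O(\log n).
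\end{equation}
\end{theorem}

For any source with $V>0$, projection onto the leading eigenvectors of
$\rho^{\otimes n}$ attains the right-hand side of \eqref{expansion}. Rigidity is
needed only for the converse, and it cannot be weakened.

\begin{theorem}\label{th:nonrigid}
If the source is not rigid, then $V>0$ and for every $\eps\in(0,1)$
\[
\limsup_{n\to\infty}\frac{\log M_n(\eps)-nS}{\sqrt{nV}}<\Phi_\ka^{-1}(1-\eps).
\]
\end{theorem}

The basic non-rigid source is a pair of equiprobable states. For a probability
measure $\mu$ on $[0,\infty)$ define
\begin{equation}\label{Fdef}
m_{\mu,x}(z)=\int\phi(z-s)\,\ind\{z-s\le x\}\,\mu(ds),
\qquad
\mathsf F(x)=\sup_\mu\Big(\int_{\mathbb R}\sqrt{\phi(z)\,m_{\mu,x}(z)}\,dz\Big)^2 .
\end{equation}

\begin{theorem}\label{th:two}
The function $\mathsf F$ is continuous and strictly increasing, and
$\Phi^2<\mathsf F<\Phi$ everywhere. For a source of two distinct, non-orthogonal,
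equiprobable states and every $\eps\in(0,1)$,
\[
\log M_n(\eps)=nS+\sqrt{nV}\,\mathsf F^{-1}(1-\eps)+o(\sqrt n).
\]
\end{theorem}

\begin{remark}
For a rigid source, blind and visible coding have the same second-order term if
and only if $\ka=1$, that is, if the signals are eigenvectors of $\rho$. The
entanglement-fidelity coefficient of \cite{AR} appears if and only if $\ka=0$.
With $M=e^{nS}$ the visible fidelity tends to $1/2$, while the blind one tends to
$\frac14+\frac1{2\pi}\arcsin\ka$.
\end{remark}

\begin{remark}
We do not determine the coefficient for non-rigid sources other than those of
Theorem~\ref{th:two}. For such sources the lower bound of Theorem~\ref{th:DL} and
the strict upper bound of Theorem~\ref{th:nonrigid} still leave a gap.
\end{remark}

\section{Proof of the main results}

Let $\rho_n=\rho^{\otimes n}$ and $G_n=-\log\rho_n$. Denote by $\Pi_\tau$ the
spectral projection $\ind\{G_n\le\tau\}$. Then
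\begin{equation}\label{rank}
\operatorname{rank}\Pi_\tau\le e^\tau,\qquad (I-\Pi_\tau)\rho_n\le e^{-\tau}I .
\end{equation}

\subsection{Removing the constraint on the size}

Call a finite family $\KK=(K_c)$ of operators on $\HH^{\otimes n}$
\emph{admissible} if $\sum_cK_c^\dagger K_c\le I$. The expression
\[
\amp{\KK}=\Big(\sum_c\EE\,|\la\Psi|K_c|\Psi\ra|^2\Big)^{1/2}
\]
is a seminorm in $\KK$. If $\KK$ is a Kraus family of a channel, then
$\amp{\KK}^2$ is the average fidelity of that channel. Writing
$\Pi_\tau\KK=(\Pi_\tau K_c)$, put
\[
F_n^*(\tau)=\sup\{\amp{\Pi_\tau\KK}^2:\ \KK\text{ admissible}\}.
\]
The proof of the next lemma uses the estimate behind Hayashi's converse \cite{Hay}.

\begin{lemma}\label{lem:red}
For every source, all $\tau\ge0$ and all $M\ge1$,
\[
F_n(e^\tau)\ge F_n^*(\tau),\qquad
\sqrt{F_n(M)}\le\sqrt{F_n^*(\tau)}+\sqrt{Me^{-\tau}} .
\]
\end{lemma}

\begin{proof}
For the first inequality we may assume $\Pi_\tau\ne0$. An admissible family
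$\Pi_\tau\KK$ can be completed to a channel into the range of $\Pi_\tau$ by sending
the missing trace to a fixed state. Use this channel as the encoder and the
inclusion as the decoder. The fidelity is at least $\amp{\Pi_\tau\KK}^2$, and the
size is at most $e^\tau$ by \eqref{rank}.

For the second inequality let $\KK$ be a Kraus family of $\mathcal D\mathcal E$,
and put $\Pi^\perp=I-\Pi_\tau$. Since $\mathcal E(|\Psi\ra\la\Psi|)\le I$ and
$\tr\mathcal D(I)\le M$,
\[
\amp{\Pi^\perp\KK}^2
\le\EE\la\Psi|\Pi^\perp\mathcal D(I)\Pi^\perp|\Psi\ra
=\tr\big(\Pi^\perp\rho_n\,\mathcal D(I)\big)\le Me^{-\tau}.
\]
The triangle inequality completes the proof.
\end{proof}

\subsection{An auxiliary probabilistic construction}

Counting the eigenvalues of a tensor power by means of a sum of independent
variables is a classical device; see Strassen \cite{Str} for source coding and
Lifshits and Tulyakova \cite{LT} for approximation of random fields. Here we need
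two coupled sums.

Given $\psi$, let $u$ and $u'$ be conditionally independent outcomes of a
measurement of $G$ in the state $\psi$. Both are bounded, with mean $S$ and
variance $V$. Their covariance is $\Var\EE(u\mid\psi)=\ka V$. Let $(U_n,U_n')$ be
the sum of $n$ independent copies of $(u,u')$. Since $\Psi$ is a product vector,
\[
g_n(\tau):=\EE\la\Psi|\Pi_\tau|\Psi\ra^2=\PP(U_n\le\tau,\ U_n'\le\tau).
\]
We use the Berry--Esseen theorem for convex sets \cite{Ben}: for i.i.d.\ vectors
with nonsingular covariance and finite third moments, the error of the normal
approximation is $O(n^{-1/2})$ uniformly over convex sets. We apply it in dimension
two if $\ka<1$. If $\ka=1$, then $u=u'$ and we apply it in dimension one. In both
cases, provided $V>0$,
\begin{equation}\label{BE}
\sup_\tau\Big|g_n(\tau)-\Phi_\ka\Big(\frac{\tau-nS}{\sqrt{nV}}\Big)\Big|
=O(n^{-1/2}).
\end{equation}
Taking $\KK=(I)$ in Lemma~\ref{lem:red} gives
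\begin{equation}\label{ach}
F_n(M)\ge g_n(\log M).
\end{equation}

\subsection{Rigid case}

We must show that no channel gains by moving amplitude from large values of $G_n$
to small ones. An operator that shifts $G_n$ by a large amount has to act on many
factors, and each such factor damps its diagonal matrix elements. We measure the
number of factors by a degree decomposition of Hoeffding type, as used for
operators in \cite{MO}. Let $\Lambda=\log(\lambda_{\max}/\lambda_{\min})$, where
$\lambda_{\max}$ and $\lambda_{\min}$ are the extreme eigenvalues of $\rho$.

\begin{lemma}\label{lem:gap}
Let the source be rigid and $V>0$. There is $\theta\in(0,1)$ such that for all $n$,
$\tau$, $\Delta>0$, and every operator $X$ with
$X=\Pi_\tau X(I-\Pi_{\tau+\Delta})$,
\[
\EE\,|\la\Psi|X|\Psi\ra|^2\le\theta^{2\Delta/\Lambda}\,\tr(X^\dagger X\rho_n).
\]
\end{lemma}

\begin{proof}
Let $\mathfrak A$ be the space of operators on $\HH$ with the scalar product
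$\la A,B\ra_\rho=\tr(A^\dagger B\rho)$. Define $T:\mathfrak A\to L_2(\PP)$ by
$TA=\la\psi|A|\psi\ra$. Then
\[
\|TA\|^2=\EE|\la\psi|A|\psi\ra|^2\le\EE\|A\psi\|^2=\|A\|_\rho^2,
\]
with equality exactly for $A\in\CC$. Hence $T^*T$ is the identity on $\CC$. On the
invariant complement $\CC^\perp$ its eigenvalues are at most $\theta^2$ for some
$\theta\in(0,1)$. With $N$ the orthogonal projection of $\mathfrak A$ onto
$\CC^\perp$, this reads
\begin{equation}\label{TT}
0\le T^*T\le\theta^{2N}.
\end{equation}

Next consider the map $DA=GA-AG$ on $\mathfrak A$. It is self-adjoint because $G$
commutes with $\rho$, and $\|D\|=\Lambda$. Let $A\in\CC$. By rigidity
$A\psi=\ell\psi$ and $A^\dagger\psi=\bar\ell\psi$ for a scalar $\ell=\ell(\psi)$.
So $A$ commutes with $|\psi\ra\la\psi|$ almost surely, hence with $\rho$ and $G$.
Thus $D$ vanishes on $\CC$. It follows that $D$ commutes with $N$ and that
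\begin{equation}\label{DN}
-\Lambda N\le D\le\Lambda N .
\end{equation}

The operators on $\HH^{\otimes n}$, with the squared norm
$\tr(X^\dagger X\rho_n)$, form the Hilbert space $\mathfrak A^{\otimes n}$. On it,
$T^{\otimes n}X=\la\Psi|X|\Psi\ra$. Let $N_n$ and $D_n$ be the sums of the copies
of $N$ and $D$ acting on the $n$ factors, so that $D_nX=G_nX-XG_n$. These two maps
commute, and \eqref{TT} and \eqref{DN} yield
\[
(T^*T)^{\otimes n}\le\theta^{2N_n},\qquad -D_n\le\Lambda N_n .
\]
The operator $X$ of the lemma lies in the spectral subspace $\{D_n<-\Delta\}$.
It therefore lies in the spectral subspace $\{N_n>\Delta/\Lambda\}$, and the
assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\KK$ be admissible, and write $\Pi=\Pi_\tau$, $\Pi'=\Pi_{\tau+\Delta}$.
Decompose
\[
\Pi K_c=\Pi K_c\Pi'+\Pi K_c(I-\Pi').
\]
For the first part, the Cauchy--Schwarz inequality and admissibility give
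\[
\sum_c|\la\Pi\Psi|K_c\Pi'\Psi\ra|^2\le\|\Pi\Psi\|^2\,\|\Pi'\Psi\|^2
\le\la\Psi|\Pi'|\Psi\ra^2 .
\]
Hence $\amp{\Pi\KK\Pi'}^2\le g_n(\tau+\Delta)$. For the second part,
Lemma~\ref{lem:gap} gives
\[
\amp{\Pi\KK(I-\Pi')}^2
\le\theta^{2\Delta/\Lambda}\sum_c\tr\big(K_c^\dagger K_c(I-\Pi')\rho_n\big)
\le\theta^{2\Delta/\Lambda}.
\]
Together with Lemma~\ref{lem:red}, this proves the nonasymptotic bound
\begin{equation}\label{conv}
\sqrt{F_n(M)}\le\sqrt{g_n(\tau+\Delta)}+\theta^{\Delta/\Lambda}+\sqrt{Me^{-\tau}} .
\end{equation}
Choose $\tau=\log M+\log n$ and $\Delta=\Lambda\log n/(2\log(1/\theta))$. Then
each of the last two terms equals $n^{-1/2}$. Since $\Phi_\ka$ is Lipschitz,
\eqref{BE}, \eqref{ach} and \eqref{conv} imply \eqref{uniform}. The density of
$\Phi_\ka$ is bounded away from zero near $\Phi_\ka^{-1}(1-\eps)$, so
\eqref{expansion} follows.
\end{proof}

\subsection{Non-rigid case}

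Fix $L\in\CC$ with $L^\dagger\notin\CC$, and write $L\psi=\ell\psi$. A weak channel
with jump operator $L$ will lower the entropy in the first order, at a cost in
fidelity of the second order. Define
\[
\eta=-\tfrac12\big(L^\dagger L-|\ell|^2\big)\psi,\qquad
\gamma=\EE\|\eta\|^2,\qquad \beta=\EE\la\psi|G|\eta\ra .
\]
Note that $\eta\perp\psi$.

\begin{lemma}\label{lem:beta}
The number $\beta$ is real and strictly negative. In particular, $V>0$.
\end{lemma}

\begin{proof}
Let $L_{ij}$ be the entries of $L$ in an eigenbasis of $\rho$, with eigenvalues
$\lambda_i$. Consider the convex function
\[
\omega(s)=\sum_{i,j}|L_{ij}|^2\lambda_j(\lambda_j/\lambda_i)^s .
\]
We have $\omega(0)=\tr(L^\dagger L\rho)=\EE|\ell|^2$. Since
$\EE|\ell|^2\la\psi|G|\psi\ra=\tr(L^\dagger GL\rho)$,
\[
2\beta=\tr(L^\dagger GL\rho)-\tr(L^\dagger L\rho G)=\omega'(0).
\]
Put $A=\rho^{-1}L\rho$. Direct substitution gives
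$\omega(1)=\tr(A^\dagger L\rho)=\tr(AA^\dagger\rho)$, that is,
\[
\omega(1)=\EE\,\ell\,\la\psi|A^\dagger|\psi\ra=\EE\|A^\dagger\psi\|^2 .
\]
By the Cauchy--Schwarz inequality, $\omega(1)\le\omega(0)^{1/2}\omega(1)^{1/2}$.
So $\omega(1)\le\omega(0)$, and equality forces $A^\dagger\in\CC$.

If $L$ commuted with $\rho$, we would have $A=L$ and $\omega(1)=\omega(0)$. Then
$L^\dagger\in\CC$, contrary to the choice of $L$. Hence $L_{ij}\ne0$ for some pair
with $\lambda_i\ne\lambda_j$. Therefore $V>0$, the function $\omega$ is strictly
convex, and $\omega'(0)<\omega(1)-\omega(0)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonrigid}]
Fix $h>0$ and put $\delta=h/\sqrt n$. For large $n$ let $\mathcal N$ be the channel
on $\HH$ with Kraus operators $(I-\delta L^\dagger L)^{1/2}$ and $\sqrt\delta\,L$.
Expanding the square root, we obtain, uniformly in $\psi$,
\[
\mathcal N(|\psi\ra\la\psi|)=|\psi\ra\la\psi|
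+\delta\big(|\eta\ra\la\psi|+|\psi\ra\la\eta|\big)+\delta^2R+O(\delta^3).
\]
Here $R$ is bounded and
$\la\psi|R|\psi\ra=(|\ell|^4-\|L^\dagger L\psi\|^2)/4=-\|\eta\|^2$.
With $\hat G=(G-S)/\sqrt n$, it follows for fixed real $s,t$ that
\begin{multline*}
\EE\la\psi|e^{is\hat G}\mathcal N(|\psi\ra\la\psi|)e^{-it\hat G}|\psi\ra\\
=1+\frac1n\Big(-\frac V2(s^2+t^2-2\ka st)+ih\beta(s-t)-\gamma h^2\Big)+O(n^{-3/2}).
\end{multline*}
Put $Z=(G_n-nS)/\sqrt n$ and take the $n$th power. With $\xi,\xi'$ as in
\eqref{skew}, and with $Y=\sqrt V\xi+h\beta$ and $Y'=\sqrt V\xi'+h\beta$, we get
\[
\EE\la\Psi|e^{isZ}\mathcal N^{\otimes n}(|\Psi\ra\la\Psi|)e^{-itZ}|\Psi\ra
\to e^{-\gamma h^2}\,\EE\,e^{isY-itY'} .
\]
The left-hand side has modulus at most one. Let $f:\mathbb R\to[0,1]$ be smooth,
with compact support in $(-\infty,x\sqrt V)$. Fourier inversion and dominated
convergence give
\[
\EE\la\Psi|f(Z)\,\mathcal N^{\otimes n}(|\Psi\ra\la\Psi|)\,f(Z)|\Psi\ra
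\to e^{-\gamma h^2}\,\EE f(Y)f(Y').
\]
The Kraus operators of $\mathcal N^{\otimes n}$, multiplied on the left by $f(Z)$,
form an admissible family. Their ranges lie in that of $\Pi_\tau$, where
$\tau=nS+x\sqrt{nV}$. Apply Lemma~\ref{lem:red} and let $f$ increase to the
indicator of $(-\infty,x\sqrt V)$. This yields
\[
\liminf_{n\to\infty}F_n\big(e^{nS+x\sqrt{nV}}\big)
\ge e^{-\gamma h^2}\,\Phi_\ka\big(x+h|\beta|/\sqrt V\big).
\]
At $x_0=\Phi_\ka^{-1}(1-\eps)$ the right-hand side exceeds $1-\eps$ for small
$h>0$, because its derivative in $h$ at zero is positive. Fix such an $h$. By
continuity the same is true at some $x<x_0$, which proves the theorem.
\end{proof}

\subsection{Two equiprobable states}

For finite measures $\alpha,\alpha'$ on a compact metric space let
$B(\alpha,\alpha')=\int\sqrt{d\alpha\,d\alpha'}$. Recall that
\[
B(\alpha,\alpha')=\inf_g\frac12\Big(\int g\,d\alpha+\int g^{-1}d\alpha'\Big),
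\]
where $g$ runs over positive continuous functions. Thus $B$ is upper
semicontinuous under weak convergence, and it does not decrease on passing to
image measures. Also, for a probability measure $\alpha$,
\begin{equation}\label{Bcont}
|B(\alpha,\alpha')-B(\alpha,\alpha'')|\le\|\alpha'-\alpha''\|_1^{1/2}.
\end{equation}
We regard densities on $\mathbb R$ as measures on $[-\infty,\infty]$.

\begin{proof}[Proof of Theorem~\ref{th:two}]
\emph{Properties of $\mathsf F$.}
The supremum in \eqref{Fdef} is attained. Indeed, a maximizing sequence has a weak
limit point on $[0,\infty]$, and $B$ is upper semicontinuous. Mass at infinity
contributes nothing, so it can be moved to zero without loss.

For $x'>x$ we have $m_{\mu,x'}\ge m_{\mu,x}$, and the difference has mass
$\Phi(x')-\Phi(x)$. Attainment then gives strict monotonicity of $\mathsf F$, and
\eqref{Bcont} gives continuity.

A point mass at $s$ yields $\mathsf F(x)\ge e^{-s^2/4}\Phi(x+s/2)^2$, which exceeds
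$\Phi(x)^2$ for small $s>0$. The Cauchy--Schwarz inequality yields
$\mathsf F(x)\le\Phi(x)$, with equality only if $m_{\mu,x}=\Phi(x)\phi$ for a
maximizer $\mu$. In that case a truncated normal law would be a convolution factor
of a normal law. This contradicts Cram\'er's theorem that all such factors are
normal.

\smallskip
\emph{A formula for finite $n$.}
In a suitable basis the two states are $\sqrt{1-q}\,|0\ra\pm\sqrt q\,|1\ra$ with
$0<q<1/2$. Let $p$ be the Bernoulli$(q)$ product law on the group $\mathbb Z_2^n$.
The signals are
\[
\Psi_y=\sum_a(-1)^{y\cdot a}\sqrt{p(a)}\,|a\ra,
\]
with $y$ uniform on $\mathbb Z_2^n$. Let $|a|$ be the Hamming weight, and put
$\sigma_n=\sqrt{nq(1-q)}$ and $z(a)=(|a|-nq)/\sigma_n$. The eigenvalue of $G_n$ at
$|a\ra$ is $nS+\sqrt{nV}z(a)$. For $\tau=nS+x\sqrt{nV}$ and
$p_x=p\,\ind\{z\le x\}$ we claim that
\begin{equation}\label{finite}
\sqrt{F_n^*(\tau)}=\max_\nu B(p,\nu*p_x),
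\end{equation}
where $\nu$ runs over probability measures on $\mathbb Z_2^n$.

Let $\KK$ be admissible and put $k(v,b)^2=\sum_c|\la b+v|K_c|b\ra|^2$. Then
$\sum_vk(v,b)^2\le1$ for each $b$. Parseval's identity in $y$ and Minkowski's
inequality in $c$ give
\[
\amp{\Pi_\tau\KK}^2\le\sum_v\Big(\sum_b\sqrt{p_x(b+v)p(b)}\;k(v,b)\Big)^2 .
\]
For a suitable $\nu$, the square root of the right-hand side equals
\[
\sum_b\sqrt{p(b)}\sum_v\sqrt{\nu(v)p_x(b+v)}\;k(v,b)\le B(p,\nu*p_x).
\]
Conversely, given $\nu$, take the operators of transpose-channel type
(cf.\ \cite{BK})
\[
K_v=\sum_b\Big(\frac{\nu(v)\,p_x(b+v)}{(\nu*p_x)(b)}\Big)^{1/2}|b+v\ra\la b|,
\]
with $0/0=0$. They are admissible and satisfy $\Pi_\tau K_v=K_v$. By Jensen's
inequality, with $b$ restricted to the support of $\nu*p_x$,
\[
\amp{\KK}^2=\sum_v\nu(v)\Big(\sum_bp_x(b+v)\sqrt{\frac{p(b)}{(\nu*p_x)(b)}}\Big)^2
\ge B(p,\nu*p_x)^2 .
\]
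This proves \eqref{finite}.

\smallskip
\emph{Upper limit.}
Let $\nu_n$ be arbitrary, and let $a\sim p$ and $v\sim\nu_n$ be independent. Put
$s_n=(1-2q)|v|/\sigma_n$. Then
\begin{equation}\label{shift}
z(a+v)=z(a)+s_n+\zeta_n .
\end{equation}
Given $v$, the variable $\zeta_n$ has mean zero and variance
$4|v|/n=O(s_n/\sqrt n)$. Hence $\zeta_n/(1+s_n)\to0$ in probability. Along a
subsequence, the law of $s_n$ converges on $[0,\infty]$. Let $\mu$ be the
restriction of the limit to $[0,\infty)$.

The variable $z(a)$ is independent of $s_n$ and asymptotically standard normal.
So the image of $\nu_n*p_x$ under $z$ converges weakly to $m_{\mu,x}$ plus an atom
at $+\infty$, while the image of $p$ converges to $\phi$. By the properties of $B$
and \eqref{finite},
\[
\limsup_{n\to\infty}F_n^*(nS+x\sqrt{nV})\le\mathsf F(x).
\]

\emph{Lower limit.}
Fix $s\ge0$. Let $\nu_n^s$ be the Bernoulli product law with parameter
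$s\sigma_n/(n(1-2q))$. Then $p^s=\nu_n^s*p$ is the Bernoulli product law with
parameter $q+s\sigma_n/n$. Therefore
\[
p^s/p=\exp\{sz-s^2/2+o(1)\}
\]
uniformly for bounded $z$. In \eqref{shift} we now have $s_n+\zeta_n\to s$ in
probability. Thus the events $\{z(a)\le x\}$ and $\{z(a+v)-s\le x\}$ differ with
probability $o(1)$, and
\[
\big\|\nu_n^s*p_x-p^s\,\ind\{z-s\le x\}\big\|_1\to0 .
\]
For finitely supported $\mu$ take $\nu_n=\int\nu_n^s\,\mu(ds)$. By \eqref{Bcont},
the central limit theorem and Fatou's lemma,
\[
\liminf_{n\to\infty}B(p,\nu_n*p_x)\ge B(\phi,m_{\mu,x}).
\]
Translation is continuous in $L_1$, so by \eqref{Bcont} finitely supported measures
suffice in \eqref{Fdef}. We conclude that
$F_n^*(nS+x\sqrt{nV})\to\mathsf F(x)$ for every $x$.

Finally, Lemma~\ref{lem:red} shows that for every $x'>x$ all limit points of
$F_n(e^{nS+x\sqrt{nV}})$ lie in $[\mathsf F(x),\mathsf F(x')]$. Since $\mathsf F$
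is continuous and strictly increasing, the theorem follows.
\end{proof}

\section{Appendix. Examples of sources}\label{sec:app}

\subsection{Sources in general position}

The signals span $\HH$, so the operators in $\CC$ commute and are diagonalizable.
Let $\HH=\HH_1\oplus\dots\oplus\HH_m$ be the decomposition into their joint
eigenspaces. Almost every signal lies in one of the $\HH_l$, and $\CC$ consists of
all operators that are scalar on each $\HH_l$. Hence the source is rigid if and
only if the $\HH_l$ are mutually orthogonal. Orthogonal decompositions of this kind
define the reducible sources of \cite{BHJW}. Here it is the non-orthogonal ones
that change the answer.

Suppose that the source includes $d+1$ signals, any $d$ of which are linearly
independent. An operator having all of them as eigenvectors is scalar, so $m=1$.
If the law of $\psi$ has a density, then every proper subspace has probability
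zero, and again $m=1$. Theorem~\ref{th:main} applies in both cases when $V>0$. On
the other hand, a linearly independent family of signals is rigid only if it is
orthogonal.

\subsection{Qubit sources with a common density operator}

Let $\rho=\operatorname{diag}(1-q,q)$ with $0<q<1/2$. The source that emits $|0\ra$
and $|1\ra$ with probabilities $1-q$ and $q$ is rigid and has $\ka=1$.

Now let $\psi=\sqrt{1-q}\,|0\ra+w\sqrt q\,|1\ra$, where $w$ is uniform on the $k$th
roots of unity. For $k\ge3$ this source is rigid and has $\ka=0$. Using the first
source with probability $t$ and this one otherwise, we get a rigid source with the
same $\rho$ and $\ka=t$. Thus, for a fixed $\rho$, every coefficient between
$\Phi^{-1}(1-\eps)$ and $\Phi^{-1}(\sqrt{1-\eps})$ occurs.

For $k=2$ we still have $\ka=0$, but the source is not rigid. By
Theorem~\ref{th:two} its coefficient lies strictly between these two values.

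\subsection{Three standard qubit states}

Let $|0\ra$, $|1\ra$ and $(|0\ra+|1\ra)/\sqrt2$ be equiprobable. The source is
rigid, and $\rho$ has the eigenvalues $2/3$ and $1/3$. One finds
\[
V=\tfrac29\log^22,\qquad \Var\la\psi|G|\psi\ra=\tfrac1{18}\log^22,\qquad
\ka=\tfrac14 .
\]
At the size $M=e^{nS}$ the best blind fidelity therefore tends to
$\frac14+\frac1{2\pi}\arcsin\frac14\approx0.290$. The visible fidelity tends to
$1/2$ and the entanglement fidelity to $1/4$.

\begin{thebibliography}{99}

\bibitem{AR} D.~Abdelhadi and J.~M.~Renes, On the second-order asymptotics of the
partially smoothed conditional min-entropy \& application to quantum compression,
\emph{IEEE J. Sel. Areas Inf. Theory} 1 (2020), 416--423.

\bibitem{Azz} A.~Azzalini, A class of distributions which includes the normal ones,
\emph{Scand. J. Statist.} 12 (1985), 171--178.

\bibitem{BFJS} H.~Barnum, C.~A.~Fuchs, R.~Jozsa and B.~Schumacher, General fidelity
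limit for quantum channels, \emph{Phys. Rev. A} 54 (1996), 4707--4711.

\bibitem{BHJW} H.~Barnum, P.~Hayden, R.~Jozsa and A.~Winter, On the reversible
extraction of classical information from a quantum source,
\emph{Proc. R. Soc. Lond. A} 457 (2001), 2019--2039.

\bibitem{BK} H.~Barnum and E.~Knill, Reversing quantum dynamics with near-optimal
quantum and classical fidelity, \emph{J. Math. Phys.} 43 (2002), 2097--2106.

\bibitem{Ben} V.~Bentkus, On the dependence of the Berry--Esseen bound on
dimension, \emph{J. Statist. Plann. Inference} 113 (2003), 385--402.

\bibitem{DL} N.~Datta and F.~Leditzky, Second-order asymptotics for source coding,
dense coding, and pure-state entanglement conversions,
\emph{IEEE Trans. Inform. Theory} 61 (2015), 582--608.

\bibitem{Hay} M.~Hayashi, Exponents of quantum fixed-length pure-state source
coding, \emph{Phys. Rev. A} 66 (2002), 032321.

\bibitem{JS} R.~Jozsa and B.~Schumacher, A new proof of the quantum noiseless
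coding theorem, \emph{J. Modern Opt.} 41 (1994), 2343--2349.

\bibitem{LT} M.~A.~Lifshits and E.~V.~Tulyakova, Curse of dimensionality in
approximation of random fields, \emph{Probab. Math. Statist.} 26 (2006), 97--112.

\bibitem{MO} A.~Montanaro and T.~J.~Osborne, Quantum boolean functions,
\emph{Chicago J. Theoret. Comput. Sci.} (2010), Article 1.

\bibitem{Sch} B.~Schumacher, Quantum coding, \emph{Phys. Rev. A} 51 (1995),
2738--2747.

\bibitem{Str} V.~Strassen, Asymptotische Absch\"atzungen in Shannons
Informationstheorie, in \emph{Trans. Third Prague Conf. Information Theory} (1962),
689--723.

\bibitem{Win} A.~Winter, \emph{Coding theorems of quantum information theory},
Ph.D. thesis, Universit\"at Bielefeld, 1999.

\end{thebibliography}
\end{document}
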